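\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\grad}{grad}

\title{Degenerate Morse theory via trapping regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Morse inequalities of Kirwan and Penington for a smooth function on a compact manifold whose critical locus has finitely many components. It compares forward-invariant sets by flowing for a constant time.
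\end{abstract}

\maketitle

Let $f\colon M\to\RR$ be a smooth function on a compact Riemannian manifold without boundary. The Morse inequalities bound the Betti numbers of $M$ in terms of local data at the critical locus $\Crit(f)$. They are classical for nondegenerate critical points \cite{Milnor}, and they hold for nondegenerate critical manifolds \cite{Bott} and for minimally degenerate functions \cite{K}. Kirwan and Penington \cite{KP} proved them assuming only that the set $\DD$ of connected components of $\Crit(f)$ is finite. The purpose of this note is to prove their theorem by a simpler argument.

Several routes to inequalities of this generality are known.

(i) {\bf Deforming sublevel sets}. The first proof in \cite{KP} follows the classical pattern, as does the theory of Gromoll--Meyer pairs \cite{GM,CG}. A sublevel set is deformed onto a lower one with a neighbourhood of the critical set attached. Each point is stopped at its own time, and these times must vary continuously. In \cite{KP} this is preceded by comparisons between nested neighbourhoods and between neighbourhoods of different shapes. The other proofs given there, by Witten's deformation, stratifications and spectral sequences, also draw on these comparisons.

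(ii) {\bf The Conley index}. As is noted in \cite{KP}, the neighbourhoods in question give index pairs in the sense of Conley \cite{Conley}. One can therefore appeal to the Morse equation of Conley and Zehnder \cite{CZ,Salamon}. This rests on the construction of index filtrations and on the theorem that all index pairs for an isolated invariant set give the same index.

(iii) {\bf Attractors}. One can filter by attractors or unstable sets, and use shape theory \cite{KR,Sanjurjo} or Lyapunov functions \cite{Li1,Li2}. To obtain the theorem of \cite{KP}, the resulting groups must still be identified with the homology of the given neighbourhoods.

The local data in \cite{KP} come from \emph{Morse neighbourhoods}. These are compact neighbourhoods $N$ of a component $C\in\DD$ which the downward gradient flow $\psi_t$ enters through a face $\partial_+N$ above the level of $C$, and leaves through a face $\partial_-N$ below it (Definition \ref{def:nbhd}). Write $P_t$ for the Poincar\'e polynomial over a field $\FF$. Given a system of such neighbourhoods $N_{C,n}$ shrinking to each $C$, we show in Theorem \ref{main} that $P_t(N_{C,n},\partial_\pm N_{C,n})$ does not depend on $n$, and that for either sign
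$$P_t(M)=\sum_{C\in\DD}P_t(N_{C,n},\partial_\pm N_{C,n})-(1+t)R_\pm(t),$$
where $R_\pm$ has nonnegative coefficients. This is \cite[Theorem 1.12]{KP}. The field is arbitrary, and nothing is assumed to be orientable.

The argument is as follows. Call a compact forward-invariant set a \emph{trap} if its critical points lie in its interior. If two traps contain the same critical points, then $\psi_T$ maps each into the other for large $T$, so they are homotopy equivalent. Now let $N$ be a disjoint union of Morse neighbourhoods of the components at a critical level $c$. Then
\begin{equation}\label{pair}
\{f\le c\}\setminus N^\circ\ \subseteq\ \{f\le c\}\cup N
\end{equation}
are traps, and they contain the same critical points as the sublevel sets just below and just above $c$. The second is the first with $N$ attached, so excision and the usual exact sequences finish the proof. No stopping times are needed, and no neighbourhood has to be reshaped or retracted onto another.

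\begin{rem}
The comparison of traps (Lemma \ref{lem:trap}) is not new in substance. It is the easiest case, that of attractors, of Conley's invariance theorem. The closest earlier work we know is that of Li \cite{Li1,Li2}, who shows that attractor neighbourhoods have a common homotopy type and computes critical groups from positively invariant neighbourhoods. Our contribution is to observe that the explicit pair \eqref{pair} reduces the whole theorem to this case. In \S\ref{sec:choices} we borrow two further familiar devices: modifying $f$ by a cut-off function, as in \cite[\S3]{Milnor}, and cutting out a block by two functions, as in \cite{WY}.
\end{rem}

The definitions are recalled in \S\ref{sec:nbhds} and the theorem is proved in \S\ref{sec:traps}. In \S\ref{sec:choices}, which is not needed for that proof, we recover the accompanying statements \cite[Proposition 1.11]{KP}: Morse neighbourhoods exist, and their homology is canonically independent of all choices, including the metric. An example and two extensions are given in \S\ref{sec:ext}. Besides Sard's theorem and elementary facts about flows, we use only textbook algebraic topology \cite{Hatcher}.

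\section{Morse neighbourhoods}\label{sec:nbhds}

Let $v=-\grad f$ and let $\psi_t$ be its flow, so that $vf=-|v|^2$. Homology is singular homology with coefficients in $\FF$, and $Z^\circ$ is the interior in $M$ of a subset $Z$. For $C\in\DD$ the connected set $f(C)$ has measure zero by Sard's theorem, so it is a single number. Let $c_1<\dots<c_p$ be the critical values, and put $\DD_c=\{C\in\DD: f(C)=c\}$.

\begin{defn}\label{def:nbhd}
A \emph{Morse neighbourhood} of $C\in\DD_c$ is a compact submanifold with corners $N\subseteq M$ of codimension zero, with $N\cap\Crit(f)=C\subseteq N^\circ$, satisfying the following conditions.

(a) $\partial N$ is the union of three compact hypersurfaces $\partial_+N$, $\partial_-N$, $\partial_\perp N$, possibly empty. No point lies in all three, and the boundary of each is its intersection with the union of the other two.

(b) At interior points of the face $\partial_+N$ we have $f>c$ and $v$ points strictly into $N$. At interior points of the face $\partial_-N$ we have $f<c$ and $v$ points strictly out of $N$.

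(c) $v$ is tangent to $\partial_\perp N$, and $f$ is constant on $\partial_+N\cap\partial_\perp N$ and on $\partial_-N\cap\partial_\perp N$.

\noindent It is \emph{strict} if $\partial_\perp N=\emptyset$. A \emph{system} of Morse neighbourhoods consists of Morse neighbourhoods $N_{C,n}$, for $C\in\DD$ and $n\ge0$, with $N_{C,n+1}\subseteq N_{C,n}^\circ$ and $\bigcap_nN_{C,n}=C$.
\end{defn}

\begin{rem}
Every system in the sense of \cite[Definition 1.4]{KP} satisfies these conditions. The gradient field there is the downward one, and $\partial_\perp N$ is required to lie in a hypersurface swept out by trajectories, which gives the tangency in (c). We allow faces to meet at a straight angle. Note that replacing $f$ by $-f$ preserves the definition and interchanges $\partial_+N$ and $\partial_-N$.
\end{rem}

We will use only the following consequences of the definition. They are immediate in the strict case, where $L=\partial_-N$.

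\begin{lemma}\label{lem:faces}
Let $N$ be a Morse neighbourhood of $C\in\DD_c$ and let $L=\partial N\cap\{f\le c\}$.

\emph{(i)} A trajectory can leave $N$ only at $\partial_-N$, and can enter only at $\partial_+N$. That is, if $x\in N\setminus\partial_\mp N$ then $\psi_{\pm t}(x)\in N$ for all small $t\ge0$.

\emph{(ii)} $L$ is the closure of $\partial N\cap\{f<c\}$, and $L$ deformation retracts onto $\partial_-N$.

\emph{(iii)} $L$ is a deformation retract of a neighbourhood in $N$.
\end{lemma}

\begin{proof}
Suppose that $\partial_\perp N\ne\emptyset$, and let $a\le c\le b$ be the values of $f$ on its intersections with $\partial_-N$ and $\partial_+N$. The field $v/|v|^2$ is tangent to the compact manifold $\partial_\perp N$ and lowers $f$ at unit rate. It is therefore transverse to the boundary of $\partial_\perp N$, and its trajectories in $\partial_\perp N$ all run from level $b$ to level $a$. Thus
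$$\partial_\perp N\cong\Sigma\times[a,b],$$
where $f$ is the second coordinate, the flow runs down the segments, and the ends $\Sigma\times\{a\}$ and $\Sigma\times\{b\}$ are the intersections with $\partial_-N$ and $\partial_+N$. If $\partial_\perp N=\emptyset$, take $\Sigma=\emptyset$.

A point of $N\setminus\partial_-N$ lies in $N^\circ$, in the interior of the face $\partial_+N$, or in $\Sigma\times(a,b]$. In each case it stays in $N$ for a short positive time. This and the symmetric statement give (i). Next, $L=\partial_-N\cup(\Sigma\times[a,c])$, which with (b) gives (ii). Likewise $L'=\partial N\cap\{f\ge c\}=\partial_+N\cup(\Sigma\times[c,b])$ is a topological manifold with boundary $L\cap L'$. The boundary of a compact topological manifold has a collar \cite[Proposition 3.42]{Hatcher}, and collars of $\partial L'$ in $L'$ and of $\partial N$ in $N$ give (iii).
\end{proof}

\section{Morse inequalities via trapping regions}\label{sec:traps}

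\begin{defn}
A \emph{trap} is a compact set $X\subseteq M$ such that $\psi_t(X)\subseteq X$ for all $t\ge0$ and $X\cap\Crit(f)\subseteq X^\circ$.
\end{defn}

For example, the sets $M_0=\emptyset$, $M_p=M$ and $M_k=\{f\le(c_k+c_{k+1})/2\}$ for $0<k<p$ are traps.

\begin{lemma}\label{lem:trap}
Let $A\subseteq X$ and $B\subseteq Y$ be traps. Suppose that $X$ and $Y$ contain the same critical points, and that so do $A$ and $B$. Then for all large $T$ the map $\psi_T$ is a homotopy equivalence of pairs $(X,A)\to(Y,B)$.
\end{lemma}

\begin{proof}
Let $x\in X$. Since $f$ is bounded, $\int_0^\infty|v(\psi_t(x))|^2\,dt$ is finite, so the forward trajectory of $x$ accumulates at some critical point. This point lies in $X$, hence in $Y$, hence in $Y^\circ$. So the open sets $\psi_t^{-1}(Y^\circ)$, $t\ge0$, cover $X$. As $X$ is compact and $Y$ is forward invariant, $\psi_T(X)\subseteq Y$ for all large $T$.

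In the same way $\psi_T$ maps $Y$ into $X$, $A$ into $B$, and $B$ into $A$. We thus have maps of pairs in both directions. Each composite is $\psi_{2T}$, which is homotopic to the identity through the maps of pairs $\psi_t$, $0\le t\le 2T$.
\end{proof}

\begin{lemma}\label{lem:attach}
Let $N_C$, for $C\in\DD_c$, be pairwise disjoint Morse neighbourhoods, and put
$$A=\{f\le c\}\setminus\bigcup_{C\in\DD_c}N_C^\circ .$$
Then $A$ is a trap, whose critical points are those with $f<c$. If $N$ is the union of any of the $N_C$, then $A\cup N$ is a trap, and inclusion induces an isomorphism $H_*(N,\partial_-N)\cong H_*(A\cup N,A)$.
\end{lemma}

\begin{proof}
Consider the open set $U=\{f<c\}\setminus\bigcup_CN_C$. It is forward invariant, because a trajectory can enter $N_C$ only at $\partial_+N_C$, where $f\ge c$. Its closure is $A$. Indeed, a point at level $c$ outside the $N_C$ is regular and so is a limit of points of $U$, while $\partial N_C\cap\{f\le c\}\subseteq\overline U$ by Lemma \ref{lem:faces}(ii). Hence $A$ is forward invariant. The critical points with $f<c$ lie in $U\subseteq A^\circ$, and $A$ contains no others, so $A$ is a trap.

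A trajectory can leave $N$ only at $\partial_-N\subseteq A$, and the critical points in $N$ are interior to $N$. So $A\cup N$ is a trap too.

Finally $L=A\cap N$ equals $\partial N\cap\{f\le c\}$, so $H_*(N,\partial_-N)\cong H_*(N,L)$ by Lemma \ref{lem:faces}(ii). By Lemma \ref{lem:faces}(iii), $L\subseteq N$ is a deformation retract of a neighbourhood, and therefore so is $A\subseteq A\cup N$. By excision \cite[Proposition 2.22]{Hatcher}, both $H_*(N,L)$ and $H_*(A\cup N,A)$ are the reduced homology of $N/L=(A\cup N)/A$. (As usual, collapsing the empty set means adding a base point.)
\end{proof}

Take $c=c_k$ and let $N$ be the union of all the $N_C$. Then $A\cup N$ and $A$ contain the same critical points as $M_k$ and $M_{k-1}$ respectively, so the two lemmas give the following.

\begin{corollary}\label{cor:level}
If $N_C$, for $C\in\DD_{c_k}$, are pairwise disjoint Morse neighbourhoods, then for all large $T$ the map $\psi_T$ induces an isomorphism
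$$\bigoplus_{C\in\DD_{c_k}}H_*(N_C,\partial_-N_C)\ \cong\ H_*(M_k,M_{k-1}).$$
\end{corollary}

These spaces are finite-dimensional, since $N_C$ and $\partial_-N_C$ are compact manifolds with boundary. We can now prove the main result.

\begin{theorem}[Kirwan--Penington]\label{main}
Let $f$ be a smooth function on a compact Riemannian manifold $M$ without boundary, such that the set $\DD$ of components of $\Crit(f)$ is finite, and let $\{N_{C,n}\}$ be a system of Morse neighbourhoods for $f$. Then the polynomials $P_t(N_{C,n},\partial_\pm N_{C,n})$ do not depend on $n$. Denoting them by $P_t(N_{C,\infty},\partial_\pm N_{C,\infty})$, we have the descending and ascending Morse inequalities
\begin{align*}
P_t(M)&=\sum_{C\in\DD}P_t(N_{C,\infty},\partial_-N_{C,\infty})-(1+t)R_-(t),\\
P_t(M)&=\sum_{C\in\DD}P_t(N_{C,\infty},\partial_+N_{C,\infty})-(1+t)R_+(t),
\end{align*}
where $R_-$ and $R_+$ are polynomials with nonnegative coefficients.
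\end{theorem}

\begin{proof}
Replacing $f$ by $-f$ exchanges the two signs, so it is enough to treat $\partial_-$.

Fix $C\in\DD_{c_k}$. By compactness, for large $m$ the neighbourhoods $N_{C',m}$ of the other components $C'\in\DD_{c_k}$ are disjoint from each other and from $N_{C,0}$. Corollary \ref{cor:level} then gives, for every $n$,
$$P_t(N_{C,n},\partial_-N_{C,n})+\sum_{C'\ne C}P_t(N_{C',m},\partial_-N_{C',m})=P_t(M_k,M_{k-1}).$$
So the first term does not depend on $n$, and
\begin{equation}\label{eq:level}
P_t(M_k,M_{k-1})=\sum_{C\in\DD_{c_k}}P_t(N_{C,\infty},\partial_-N_{C,\infty}).
\end{equation}
Let $r_{k,i}$ be the rank of the connecting map $H_{i+1}(M_k,M_{k-1})\to H_i(M_{k-1})$. The exact sequence of the pair shows, inductively, that $H_*(M_k)$ is finite-dimensional and that
$$P_t(M_k)=P_t(M_{k-1})+P_t(M_k,M_{k-1})-(1+t)\sum_{i\ge0}r_{k,i}\,t^i .$$
Summing over $k$ and using \eqref{eq:level} gives the result, with $R_-(t)=\sum_{k,i}r_{k,i}\,t^i$.
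\end{proof}

\section{Existence and independence of choices}\label{sec:choices}

One cut-off function settles both questions. Fix $C\in\DD_c$, where $c=c_k$, and an open set $V$ with $V\cap\Crit(f)=C$. Choose a smooth function $h$ on $M$ which is a positive constant near $C$ and a negative constant near $M\setminus V$. By Sard's theorem we may add a small constant to $h$ so that $0$ is a regular value of its restriction to the manifold $f^{-1}(c)\setminus\Crit(f)$. The support of $dh$ is compact and contains no critical point of $f$. Hence, for any given metric and all small $\varepsilon>0$,
\begin{equation}\label{eq:decrease}
v(f\pm\varepsilon h)<0\quad\text{on }M\setminus\Crit(f).
\end{equation}

\begin{prop}\label{prop:exist}
For small $\varepsilon>0$ the set
$$N=\{f-\varepsilon h\le c\le f+\varepsilon h\},\qquad\text{with faces}\qquad\partial_\pm N=N\cap\{f\mp\varepsilon h=c\},$$
is a strict Morse neighbourhood of $C$ contained in $V$. Consequently $f$ has a system of strict Morse neighbourhoods.
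\end{prop}

\begin{proof}
The set $N$ is compact and $h\ge0$ on it, so $N\subseteq V$. On $C$ both defining inequalities are strict, so $C\subseteq N^\circ$ and the faces contain no critical points. By \eqref{eq:decrease} the faces are cut out regularly, and $v$ crosses $\partial_+N$ inwards and $\partial_-N$ outwards. They meet where $f=c$ and $h=0$. There $df$ and $dh$ are independent, so the faces meet transversely in a corner. At the other points of $\partial_\pm N$ we have $\pm(f-c)=\varepsilon h>0$.

To obtain a system, choose $N_{C,n}$ inductively inside $N_{C,n-1}^\circ$ and within distance $1/n$ of $C$.
\end{proof}

For a Morse neighbourhood $N$ of $C$, consider the map
$$\iota_N=(\psi_T)_*\colon H_*(N,\partial_-N)\longrightarrow H_*(M_k,M_{k-1})\qquad(T\text{ large}).$$
By Proposition \ref{prop:exist} we can complete $N$ to a pairwise disjoint family as in Corollary \ref{cor:level}. So $\iota_N$ is defined and injective. It does not depend on $T$, since the flow provides homotopies.

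\begin{prop}\label{prop:canonical}
The image of $\iota_N$ depends only on $f$ and $C$, and not on $N$ or on the metric. Thus the spaces $H_*(N,\partial_-N)$, for all Morse neighbourhoods $N$ of $C$ and all metrics, are canonically isomorphic. The same holds for $\partial_+$.
\end{prop}

\begin{proof}
Let $N$ and $N'$ be Morse neighbourhoods of $C$ for metrics $g$ and $g'$, and put $Y=\{f-\varepsilon h\le c\}$. For small $\varepsilon$ we have $M_{k-1}\subseteq Y\subseteq M_k$, and the critical points in $Y$ are those of $C$ and those with $f<c$, all interior to $Y$. Taking $\varepsilon$ so small that \eqref{eq:decrease} holds for both metrics, we see that $Y$ is a trap for both.

Complete $N$ to a disjoint family for $g$, and let $A$ be as in Lemma \ref{lem:attach}. Then $\iota_N$ is the composite
$$H_*(N,\partial_-N)\longrightarrow H_*(A\cup N,A)\xrightarrow{\ (\psi_T)_*\ }H_*(Y,M_{k-1})\longrightarrow H_*(M_k,M_{k-1}).$$
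The first two maps are isomorphisms, by Lemmas \ref{lem:attach} and \ref{lem:trap}. So $\iota_N$ has the same image as the last map, which is induced by inclusion and does not involve $N$ or $g$. The same is true of $\iota_{N'}$. The canonical isomorphisms are the maps $\iota_{N'}^{-1}\circ\iota_N$, which are compatible with composition. For $\partial_+$, replace $f$ by $-f$.
\end{proof}

\section{An example and two extensions}\label{sec:ext}

\begin{example}
Suppose that $f=\operatorname{Re}(z^m)$, with $m\ge2$, in a complex coordinate on a surface, and take $h$ to be a nonincreasing function of $|z|$. The neighbourhood $N$ of Proposition \ref{prop:exist} is a star-shaped disc bounded by $2m$ arcs, which belong alternately to $\partial_+N$ and $\partial_-N$. Near the origin the trap $A$ consists of the $m$ sectors on which $f\le0$, with their tips cut off, and $N$ joins them together. The contribution to either inequality is $(m-1)t$.
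\end{example}

\begin{rem}
Connectedness of the sets $C$ was used only to see that $f$ is constant on them. All the results above therefore hold when $\DD$ is any partition of $\Crit(f)$ into finitely many compact sets on each of which $f$ is constant. In particular they apply to every smooth function with finitely many critical values, as in \cite[Remark 0.3]{KP}.
\end{rem}

\begin{rem}
Lemma \ref{lem:trap} concerns homotopy types, so the proof also gives a form of the handle attachment theorem. For disjoint strict Morse neighbourhoods at the level $c_k$, the pair $(M_k,M_{k-1})$ is homotopy equivalent to $(A\cup N,A)$, in which each $N_C$ is attached to $A$ exactly along $\partial_-N_C$. In particular
$$M_k/M_{k-1}\ \simeq\ \bigvee_{C\in\DD_{c_k}}N_C/\partial_-N_C .$$
\end{rem}

\end{document}
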